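\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\JH}{\bb J^{H}}
\newcommand{\CH}{\bb C^{H}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{Pavlov Learning Machines at Finite Stimulus Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of fast neurons and slow synapses, exposed to a random sequence of patterns, is expected to build the Hebbian kernel. The available derivations assume that the neurons copy the stimulus, so they neglect the recurrent field that learning itself creates. In this paper we retain this field and determine when Pavlov's dynamics leads to Hebb's rule. For a noiseless network with widely separated timescales we prove that the kernel is learnt above an explicit stimulus strength $u_c$ and is not learnt below it. For $K$ random patterns on $N$ neurons, $u_c\sim N/K+2\sqrt{(N/K)\log N}$. At any noise level and for $K\ll N/\log N$ the threshold is $(N/K)\tanh\beta$, and no stimulation protocol can lower it. We also prove that for $u_c<u<N-1$ the noiseless Hebbian state is only metastable: we compute the exact exponent of its lifetime and show that it is almost surely lost for good. Presenting the patterns in epochs makes it permanent.
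\end{abstract}

\section{Introduction}

Hebb's rule \cite{Hebb} entered statistical mechanics as a prescription. In the Hopfield model \cite{Hopfield}, and in its solution by Amit, Gutfreund and Sompolinsky \cite{AGS}, the couplings are written down from the patterns and then kept fixed. A plastic network has to reach those couplings through its own activity. Agliari, Aquaro, Barra, Fachechi and Marullo \cite{Pavlov} proposed a two-timescale dynamics for this purpose and showed that it reproduces Classical Conditioning. They argued, by simulations and by an ansatz on the fluctuations, that random presentation of $K$ patterns drives the synaptic matrix to the Hebbian kernel, up to an error of order $(\tau/\tau')^{1/2}$, where $\tau/\tau'$ is the ratio of the timescales. Lotito, Aquaro and Marullo \cite{Lotito} later derived the mean and the variance of the synapses exactly, also for non-uniform presentation, and treated cyclic presentation. Theirs is, to our knowledge, the most complete analysis of the model.

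Both derivations replace the neural state by the stimulus, which turns the synaptic equation into a linear filter. The same replacement gives the Hopfield couplings in the opinion model of Boschi, Cammarota and K\"uhn \cite{Boschi1,Boschi2}. It is clearly legitimate when the stimulus strength $u$ exceeds the largest conceivable recurrent field, which is $N-1$. For weaker stimuli it needs a proof, because each stored pattern pulls the neurons towards itself and opposes the next stimulus.\footnote{The simulations of \cite{Pavlov} use $u=200$ with $N$ up to $800$, so they already leave the range $u\geq N-1$.} The competition is known qualitatively from the work of Dong and Hopfield \cite{Dong}, who found a Lyapunov function for the joint dynamics and contrasted strong inputs, whose correlations are stored, with weak ones, among which the network selects. Galtier, Faugeras and Bressloff \cite{Galtier} derived averaged equations with feedback for weakly connected networks, where the response to each input is unique. Dynamical mean-field theory has been applied to plasticity acting on top of fixed random \cite{Clark} or Hebbian \cite{Hara} couplings. As far as we know, the strength needed to build the Hebbian kernel, and the time for which the kernel survives, have not been determined.

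Here we answer both questions for the coupled dynamics of \cite{Pavlov}. In the noiseless case three regimes appear:
\begin{center}
\begin{tabular}{lll}
\hline
stimulus strength & Hebbian kernel & time of the first neural error\\
\hline
$u<u_c$ & not learnt & $\sim(\tau'/\tau)\log[u_c/(u_c-u)]$\\
$u_c<u<N-1$ & learnt, then lost & $\exp[(I(u)+o(1))\,\tau'/\tau]$\\
$u\geq N-1$ & learnt and retained & infinite\\
\hline
\end{tabular}
\end{center}
Both $u_c$ and $I(u)$ are explicit functions of the patterns. The linear theory of \cite{Pavlov,Lotito} is exact at all times only in the last regime. At extensive load, our results lower the strength known to suffice for learning from order $N$ to order $\sqrt{\log N}$.

Sec.~\ref{sec:model} introduces the dynamics and the critical strength. Sec.~\ref{sec:main} treats, in turn, convergence above the threshold, its failure below, the lifetime of the Hebbian state and its final fate. Sec.~\ref{sec:end} discusses the results and their limits. The proofs are in the Appendices.

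\section{Neural and synaptic dynamics with recurrent feedback}\label{sec:model}

\subsection{The model and its clamped counterpart}

Let $\bb\xi^1,\dots,\bb\xi^K\in\{-1,+1\}^N$ be $K\geq2$ distinct patterns. We call them \emph{random} when their entries are independent uniform signs, and ``with high probability'' (w.h.p.) refers to $N\to\infty$. We write $\bb A^\circ$ for the matrix $\bb A$ with its diagonal set to zero and $\|\bb A\|$ for its operator norm. We set
\begin{equation}
\CH=\frac1K\sum_{\mu=1}^K\bb\xi^\mu\bb\xi^{\mu\top},\qquad \JH=(\CH)^\circ,\qquad \Gamma=\|\CH\|,\qquad \lambda=\frac NK .
\end{equation}
Thus $\JH$ is the Hebbian kernel. For $K\leq N$ random patterns, $\lambda\leq\Gamma\leq5\lambda$ w.h.p., since an $N\times N$ matrix of independent signs has norm $(2+o(1))\sqrt N$ \cite{YBK}. Errors in operator norm are therefore to be compared with $\lambda$.

Let $\eps=\tau/\tau'\in(0,1/2]$, $u>0$ and $b=\tanh\beta$. The dynamics used in \cite{Pavlov,Lotito} to obtain the Hebbian kernel, with time step $\tau$, is
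\begin{align}
\sigma_i^{(n+1)}&=\tanh\Big(\beta\big[(\bb J^{(n)}\bb\sigma^{(n)})_i+u\,h_i^{(n)}\big]\Big),\label{eq:sigma}\\
\bb J^{(n+1)}&=(1-\eps)\bb J^{(n)}+\eps\, b\,\big(\bb\sigma^{(n)}\bb\sigma^{(n)\top}\big)^\circ ,\label{eq:J}
\end{align}
with stimuli $\bb h^{(n)}=\bb\xi^{\mu_{n+1}}$. In the noiseless case $\beta=\infty$ the hyperbolic tangent becomes a sign, and a neuron with zero total field follows the stimulus. Initial conditions have entries in $[-1,1]$, with $\bb J^{(0)}$ symmetric and null on the diagonal. Unless stated otherwise, the network starts \emph{blank} ($\bb\sigma^{(0)}=0$, $\bb J^{(0)}=0$) and the labels $\mu_1,\mu_2,\dots$ are independent and uniform.

If the neurons were clamped to $\bb\sigma^{(n)}=\bb\xi^{\mu_n}$, the synaptic matrix at time $n\geq1$ would be $b\tilde{\bb J}^{(n)}$, where
\begin{equation}\label{eq:clamped}
\tilde{\bb J}^{(n)}=\sum_{\rho=1}^K w_\rho^{(n)}\big(\bb\xi^\rho\bb\xi^{\rho\top}\big)^\circ,\qquad
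w_\rho^{(n)}=\sum_{k=0}^{n-2}c_k\,\mathbf 1\{\mu_{n-1-k}=\rho\},\qquad c_k=\eps(1-\eps)^k .
\end{equation}
The weights add up to $W_n=1-(1-\eps)^{n-1}$. This is the process solved in \cite{Lotito}: its off-diagonal entries have limiting mean $J^H_{ij}$ and limiting variance $\frac{\eps}{2-\eps}[1-(J^H_{ij})^2]$.

\subsection{The critical strength of the stimulus}

The largest recurrent field with which a pattern can oppose a stimulus is
\begin{equation}\label{eq:uc}
R(\bb J)=\max_{i,\mu,\nu}\big[-\xi_i^\nu(\bb J\bb\xi^\mu)_i\big],\qquad\text{and we set}\qquad u_c=R(\JH).
\end{equation}
We assume $u_c>0$ throughout. For a triple $a=(i,\mu,\nu)$, the contribution of pattern $\rho$ to this field is
\begin{equation}\label{eq:X}
X_a(\rho)=-\xi_i^\nu\xi_i^\rho\sum_{j\neq i}\xi_j^\rho\xi_j^\mu ,
\end{equation}
so that $u_c=\max_a\bar X_a$, with $\bar X_a=K^{-1}\sum_\rho X_a(\rho)$. Appendix~\ref{app:uc} evaluates this maximum.

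\begin{proposition}\label{prop:uc}
For random patterns and any sequence $2\leq K\leq N$,
\[
\frac{u_c}{\lambda+2\sqrt{\lambda\log N}}\longrightarrow1\qquad\text{in probability as }N\to\infty .
\]
\end{proposition}

The term $\lambda$ is the signal of the pattern just presented. The second term is the largest cross-talk, the quantity behind the capacity $N/(4\log N)$ of McEliece et al.\ \cite{McEliece}.

\section{From Pavlov's dynamics to Hebb's kernel, and away from it}\label{sec:main}

\subsection{Convergence above the critical strength}

For finite $\beta$, with $\beta N\geq1$, we introduce a thermal margin $g$ and an accuracy $\zeta$ such that
\begin{equation}\label{eq:g}
g\geq\frac{1+\log(12\beta N)}{2\beta},\qquad \zeta=2e^{1-2\beta g}.
\end{equation}
For $\beta=\infty$ we take $g=\zeta=0$. The next statement, proved in Appendix~\ref{app:above}, holds for arbitrary patterns and involves no limit.

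\begin{theorem}\label{thm:above}
Let $d>0$ and $u\geq b(u_c+d)+g$. Outside an event of probability at most
\begin{equation}\label{eq:prob}
2NKn\,\exp\Big(-\frac{d^2}{2\eps N(\Gamma+d)}\Big),
\end{equation}
the solution of \eqref{eq:sigma}--\eqref{eq:J} satisfies, for all $1\leq k\leq n$,
\begin{equation}\label{eq:track}
\max_i|\sigma_i^{(k)}-\xi_i^{\mu_k}|\leq\zeta,\qquad \max_{i,j}|J_{ij}^{(k)}-b\tilde J_{ij}^{(k)}|\leq2b\zeta .
\end{equation}
For $r\in(0,1]$, outside a further event of probability at most $2Kn\,e^{-r^2/(3\eps K)}$, it also satisfies
\begin{equation}\label{eq:op}
\|\bb J^{(k)}-b\JH\|\leq b\,\big[\big(r+(1-\eps)^{k-1}\big)\Gamma+2N\zeta\big],\qquad 1\leq k\leq n .
\end{equation}
\end{theorem}

By \eqref{eq:track}, the clamped process describes the coupled system for a time exponential in $1/\eps$. For random patterns we take $d=\delta\lambda/2$ and $g=\beta^{-1}\log N$. Then $N\zeta\to0$ and the exponential in \eqref{eq:prob} is at most $e^{-\delta^2/(48\eps K)}$, so Proposition~\ref{prop:uc} gives the following.

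\begin{corollary}\label{cor}
Fix $\beta\in(0,\infty]$ and $\delta,r\in(0,1)$. Take $K\leq N$ random patterns, with $\eps K\log N\to0$ and
\[
u\geq(1+\delta)\,b\,\big(\lambda+2\sqrt{\lambda\log N}\big)+\beta^{-1}\log N .
\]
There is $c=c(\delta,r)>0$ such that, w.h.p., $\|\bb J^{(k)}-b\JH\|\leq rb\lambda$ for all $k$ with $\eps^{-1}\log(1/\eps)\leq k\leq e^{c/(\eps K)}$.
\end{corollary}

\subsection{Absence of Hebbian learning below the critical strength}

For $u<u_c$ some neurons disobey the stimulus. This alone does not exclude learning, since the errors might cancel in the time average. We now show that they do not.

We call the patterns \emph{generic} if $K\geq5$ and three conditions hold: the patterns are linearly independent; $|\bb\xi^\mu\cdot\bb\xi^\nu|<N/9$ for $\mu\neq\nu$; and their span contains no point of $\{-1,+1\}^N$ besides the $\pm\bb\xi^\mu$. Random patterns with $5\leq K\leq N-10N/\log N$ are generic w.h.p.\footnote{A random sign vector lies in a given $k$-dimensional subspace with probability at most $2^{k-N}$, which gives the first condition. The second follows from Hoeffding's inequality. Odlyzko \cite{Odlyzko} proved that, in this range of $K$, the third fails with probability $4\binom K3(3/4)^N+O((7/10)^N)$.} Let $L=\lceil1/\eps\rceil$ be the number of steps in one synaptic time, and consider the event
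\[
\mc H_n(r)=\big\{\|\bb J^{(k)}-\JH\|\leq r\ \text{ for all }n\leq k\leq n+L\big\}.
\]

\begin{theorem}\label{thm:below}
Let $\beta=\infty$, let the patterns be generic, and let $u<u_c$ with $Ku\notin\mathbb Z$. There is $r>0$ such that $\Prob(\mc H_n(r))\to0$ as $\eps\to0$, uniformly in $n\geq1$ and in the initial condition.
\end{theorem}

The proof is in Appendix~\ref{app:below}. The condition $Ku\notin\mathbb Z$ serves to exclude ties. For $u>u_c$, instead, Theorem~\ref{thm:above} gives $\Prob(\mc H_{\lceil t/\eps\rceil}(r))\to1$ for every $r>0$ and every sufficiently large $t$. Hence $u_c$ is the exact threshold, at finite $N$ and also at extensive load.

The radius in Theorem~\ref{thm:below} depends on the patterns and on $u$. Below the signal term the obstruction is macroscopic, and it holds at any noise level and for any way of stimulating the network.

\begin{theorem}\label{thm:macro}
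For $\delta\in(0,1)$ and $\beta\in(0,\infty]$ there are $r=r(\delta)>0$ and $\alpha_0=\alpha_0(\delta,\beta)>0$ such that random patterns with $2\leq K\leq\alpha_0N$ have the following property w.h.p. If $u\leq(1-\delta)b\lambda$, then for every $\eps$, every initial condition and every sequence of stimuli $\bb h^{(k)}\in[-1,1]^N$,
\[
\max_{n\leq k\leq n+2L}\|\bb J^{(k)}-b\JH\|>r\,b\lambda\qquad\text{for all }n\geq0 .
\]
\end{theorem}

The mechanism, made precise in Appendix~\ref{app:macro}, is the following. To sustain the kernel, the neurons must come close to the span of the patterns. Once they are there, a weak stimulus cannot move them, and the configuration in which they are trapped overwrites the kernel.

When $K=o(N/\log N)$, the logarithmic terms in Corollary~\ref{cor} are negligible and the two bounds match. For every fixed $\beta$ the threshold is then asymptotic to $(N/K)\tanh\beta$. Plain random presentation attains it, and even stimuli chosen with full knowledge of the network's state cannot improve on it.

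\subsection{Lifetime of the Hebbian state}

Let $\beta=\infty$ and let $T=\min\{n\geq1:\bb\sigma^{(n+1)}\neq\bb h^{(n)}\}$ be the time of the first error. Up to this time the network coincides with its clamped counterpart. Define
\begin{equation}\label{eq:I}
\Lambda_a(s)=\log\frac1K\sum_{\rho=1}^Ke^{sX_a(\rho)},\qquad
I(u)=\min_a\ \sup_{\theta\geq0}\Big[\theta u-\int_0^\theta\Lambda_a(s)\frac{ds}{s}\Big],
\end{equation}
where the minimum runs over the triples with $\max_\rho X_a(\rho)>u$.

\begin{theorem}\label{thm:life}
Let $\beta=\infty$ and fix the patterns.
\begin{enumerate}
\item[(i)] If $u<u_c$, then $\eps T\to\log[u_c/(u_c-u)]$ in probability as $\eps\to0$.
\item[(ii)] If $u_c<u<N-1$, then $0<I(u)<\infty$ and $\eps\log T\to I(u)$ in probability as $\eps\to0$.
\item[(iii)] If $u\geq N-1$, then $T=\infty$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:life}. The exponent simplifies for a fixed number of random patterns and $u=\gamma N$ with $1/K<\gamma<1$. In that case $X_a(\rho)/N=\pm\mathbf 1\{\rho=\mu\}+o(1)$ uniformly, and rescaling $\theta$ by $N$ in \eqref{eq:I} gives
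\[
I(\gamma N)\longrightarrow\sup_{\theta\geq0}\Big[\gamma\theta-\int_0^\theta\log\Big(1+\frac{e^s-1}{K}\Big)\frac{ds}{s}\Big].
\]

\subsection{Spontaneous obsessions and how to prevent them}

In \cite{Pavlov} an \emph{obsession}, that is, the collapse of the memory onto one pattern, is produced by presenting that pattern forever. With feedback, obsessions arise under unbiased stimulation as well.

\begin{theorem}\label{thm:fate}
Let $\beta=\infty$.
\begin{enumerate}
\item[(i)] Let the patterns be generic and $u_c<u<N-1$. There is $r>0$ such that, for every $\eps$ and every initial condition, almost surely only finitely many of the events $\mc H_n(r)$ occur.
\item[(ii)] Fix $K$ and $\eps$, take random patterns and let $u=\gamma N$. For all $\gamma\in(0,1)$ outside a countable set, w.h.p.\ $T$ is finite and $\bb\sigma^{(n)}=\bb\xi^{\mu_T}$ for all $n\geq T$. Consequently $\bb J^{(n)}\to(\bb\xi^{\mu_T}\bb\xi^{\mu_T\top})^\circ$.
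\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fate}. For $u_c<u<N-1$, therefore, the limits $\eps\to0$ and $n\to\infty$ do not commute, and the Hebbian kernel is a long transient. The loss is triggered by rare stretches in which some patterns are over-represented, and it disappears if these are forbidden. We say that the patterns are presented \emph{in epochs} if each block $(\mu_{jK+1},\dots,\mu_{jK+K})$ is an arbitrary permutation of $1,\dots,K$.

\begin{proposition}\label{prop:epochs}
Let the patterns be presented in epochs and let $u\geq b\,(u_c+2\eps K\sqrt{N\Gamma})+g$. Then \eqref{eq:track} holds for all $k\geq1$, and so does \eqref{eq:op} with $r=2\eps K$.
\end{proposition}

This is proved in Appendix~\ref{app:above}. It extends the cyclic result of \cite{Lotito} to the coupled dynamics. In the noiseless case, any $u>u_c$ gives permanent learning once $\eps$ is small enough, with an error linear in $\eps$.

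\section{Conclusions}\label{sec:end}

Separation of the timescales is not enough for Pavlov's dynamics to produce Hebb's kernel. The stimulus must also overcome the memories already stored, and \eqref{eq:uc} gives the exact strength required. This strength is far below the worst-case value $N-1$, and for random patterns its asymptotic value decreases with the load, because the available synaptic weight is shared among more patterns. Between the two values, the order of presentation decides the outcome at long times: independent presentations lead to the loss of the kernel, whereas epochs preserve it.

Some questions remain open. Theorems~\ref{thm:below}, \ref{thm:life} and \ref{thm:fate} are proved only for the noiseless network. All results concern the time step $\tau$ used in \cite{Pavlov,Lotito} for this problem, although the proof of Theorem~\ref{thm:macro} covers smaller steps too. Finally, for $K$ of order $N/\log N$ or larger and $\lambda<u<u_c$, Theorem~\ref{thm:below} rules out the exact kernel, but we do not know how good an approximation the network reaches.

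\appendix

\section{The critical strength for random patterns}\label{app:uc}

We prove Proposition~\ref{prop:uc} by a moment argument of the kind used in \cite{McEliece}. Write
\[
K\xi_i^\mu(\JH\bb\xi^\mu)_i=N-1+Z_{i\mu},\qquad Z_{i\mu}=\sum_{\rho\neq\mu}\sum_{l\neq i}\xi_i^\mu\xi_i^\rho\xi_l^\mu\xi_l^\rho .
\]
Each $Z_{i\mu}$ is a sum of $M=(N-1)(K-1)$ independent signs. For fixed $\eta\in(0,1)$, Hoeffding's inequality and a union bound give $\max|Z_{i\mu}|\leq\sqrt{(2+\eta)M\log(NK)}$ w.h.p. Since $Ku_c\leq N-1+\max|Z_{i\mu}|$ and $NK\leq N^2$, the upper bound follows.

For the lower bound it suffices, by passing to subsequences, to treat two cases. Suppose first that $K\leq N/\log^2N$, so that $\sqrt{\lambda\log N}=o(\lambda)$. A site with $\xi_i^1\neq\xi_i^2$ gives $Ku_c\geq N-1-\max|Z_{i\mu}|=(1-o(1))N$, as required.

Suppose now that $K>N/\log^2N$. W.h.p.\ there is no site at which all patterns agree, and then $Ku_c\geq N-1+\max Z_{i\mu}$. As $\log(NK)\sim2\log N$, it is enough to show that w.h.p.\ some $Z_{i\mu}$ exceeds $t=\sqrt{(2-\eta)M\log(NK)}$. Let $p$ be the probability that a centred Gaussian of variance $M$ exceeds $t$, so that $p=(NK)^{-1+\eta/2+o(1)}$. The de Moivre--Laplace local theorem holds uniformly for deviations $o(M^{2/3})$ and gives $\Prob(Z_{i\mu}>t)\sim p$. Since $NKp\to\infty$, Chebyshev's inequality concludes the proof once we show that, uniformly over $(i,\mu)\neq(j,\nu)$,
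\begin{equation}\label{eq:pair}
\Prob(Z_{i\mu}>t,\ Z_{j\nu}>t)\leq(1+o(1))\,p^2 .
\end{equation}

Condition on all entries at the sites $i,j$ and on all entries of the patterns $\mu,\nu$. This fixes at most $2N$ terms of each sum. The other terms are linear in the remaining $M'=M-O(N)$ entries, with coefficients $\pm1$. The average product of the two sets of coefficients is
\[
q=\pm\Big(\underset{\rho\notin\{\mu,\nu\}}{\operatorname{avg}}\ \xi_i^\rho\xi_j^\rho\Big)\Big(\underset{l\notin\{i,j\}}{\operatorname{avg}}\ \xi_l^\mu\xi_l^\nu\Big).
\]
At least one factor is an average of $K-2$ or more independent signs. Hence, outside an event of probability smaller than any power of $1/N$, we have $|q|\leq N^{-1/3}$ and both fixed parts are at most $N^{2/3}$ in modulus.

The two linear parts equal $S_1+S_2$ and $S_1-S_2$, where $S_1,S_2$ are independent sums of $M'(1\pm q)/2$ signs. At a similarly negligible cost we restrict to $|S_1|,|S_2|\leq\sqrt M\log N$. In this range the local theorem replaces the two linear parts by Gaussians of variance $M'$ and correlation $q$, up to a factor $1+o(1)$ and an $O(1)$ shift of the thresholds. Their joint density is $1+o(1)$ times that of two independent Gaussians of variance $M$, because $(|q|+N/M)\log^2N\to0$. Finally, shifting $t$ by $O(N^{2/3})$ changes $p$ by a factor $1+o(1)$, because $N^{2/3}t/M\to0$. This proves \eqref{eq:pair}. \qed

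\section{Control of the feedback above the threshold}\label{app:above}

\paragraph{A deterministic step.} Suppose that $u\geq b(u_c+d)+g$ and that
\begin{equation}\label{eq:good}
R(\tilde{\bb J}^{(k)})\leq u_c+d\qquad\text{for }1\leq k\leq n .
\end{equation}
We derive \eqref{eq:track} by induction, using $1-\tanh x\leq2e^{-2x}$. It holds at $k=1$, because $\bb J^{(1)}=0$ and $u\geq g$. Assume that it holds up to time $k<n$. All products $\sigma_i\sigma_j$ up to that time are within $2\zeta$ of their clamped values, so \eqref{eq:J} gives the bound on $\bb J^{(k+1)}$. Moreover,
\[
\xi_i^{\mu_{k+1}}\big[(\bb J^{(k)}\bb\sigma^{(k)})_i+u\,\xi_i^{\mu_{k+1}}\big]\ \geq\ u-bR(\tilde{\bb J}^{(k)})-3N\zeta\ \geq\ g-3N\zeta .
\]
For $\beta=\infty$ the right-hand side is zero and the neuron follows the stimulus. For finite $\beta$, \eqref{eq:g} gives $3N\zeta\leq1/(2\beta)$, whence $|\sigma_i^{(k+1)}-\xi_i^{\mu_{k+1}}|\leq2e^{1-2\beta g}=\zeta$. This closes the induction.

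Next, since the numbers $w_\rho^{(k)}-W_k/K$ add up to zero,
\[
\tilde{\bb J}^{(k)}-\JH=\sum_\rho\Big(w_\rho^{(k)}-\frac{W_k}K\Big)\bb\xi^\rho\bb\xi^{\rho\top}-(1-W_k)\JH .
\]
We have $\|\JH\|\leq\Gamma$. Thus \eqref{eq:op} follows from \eqref{eq:track} whenever
\begin{equation}\label{eq:weights}
\max_\rho|w_\rho^{(k)}-W_k/K|\leq r/K .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:above}.} We have $R(\tilde{\bb J}^{(k)})=\max_aY_a^{(k)}$, where
\begin{equation}\label{eq:Y}
Y_a^{(k)}=\sum_\rho w_\rho^{(k)}X_a(\rho)=\sum_{l=0}^{k-2}c_l\,X_a(\mu_{k-1-l}).
\end{equation}
There are at most $2NK$ distinct functions $X_a$, since $\nu$ enters only through a sign. They satisfy $|X_a|\leq N$. They also satisfy $K^{-1}\sum_\rho X_a(\rho)^2=\bb v^\top\CH\bb v\leq N\Gamma$, where $\bb v$ is $\bb\xi^\mu$ with its $i$-th entry set to zero.

Bernstein's inequality states that a sum of independent centred variables, bounded in modulus by $B$ and of total variance at most $v$, exceeds $d$ with probability at most $\exp[-d^2/(2v+2Bd/3)]$. The mean of $Y_a^{(k)}$ is $W_k\bar X_a\leq u_c$, and $\sum_lc_l^2\leq\eps$, so we may take $B=2\eps N$ and $v=\eps N\Gamma$. A union bound shows that \eqref{eq:good} fails with probability at most \eqref{eq:prob}. For the weights we take $B=\eps$ and $v=\eps/K$. Then \eqref{eq:weights} fails at some $k\leq n$ with probability at most $2Kn\,e^{-r^2/(3\eps K)}$. \qed

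\paragraph{Proof of Proposition~\ref{prop:epochs}.} The sum of $\mathbf 1\{\mu_l=\rho\}-1/K$ over a complete epoch vanishes, so its sum over any interval of time is at most $2$ in modulus. The $c_l$ decrease from $c_0=\eps$, and summation by parts gives $|w_\rho^{(k)}-W_k/K|\leq2\eps$. This is \eqref{eq:weights} with $r=2\eps K$. By \eqref{eq:Y} and the Cauchy--Schwarz inequality, $Y_a^{(k)}\leq u_c+2\eps K\sqrt{N\Gamma}$. Hence \eqref{eq:good} holds for all $n$ with $d=2\eps K\sqrt{N\Gamma}$. \qed

\section{The Hebbian kernel is not self-consistent below the threshold}\label{app:below}

\paragraph{Averages over one synaptic time.} Let $\kappa=1-(1-\eps)^L>1/2$ and
\[
\bar{\bb C}_n=\frac1\kappa\sum_{k=n}^{n+L-1}c_{n+L-1-k}\,\bb\sigma^{(k)}\bb\sigma^{(k)\top},
\]
a weighted average with total weight one. By \eqref{eq:J}, $\bb J^{(n+L)}=(1-\kappa)\bb J^{(n)}+\kappa b\,\bar{\bb C}_n^\circ$. Thus, for any matrix $\bb A$,
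\begin{equation}\label{eq:window}
\|\bb J^{(n)}-\bb A\|\leq r\ \text{ and }\ \|\bb J^{(n+L)}-\bb A\|\leq r\quad\Longrightarrow\quad\|b\,\bar{\bb C}_n^\circ-\bb A\|\leq3r .
\end{equation}
For $\beta=\infty$ and $n\geq1$, both $\bar{\bb C}_n$ and $\CH$ have unit diagonal, so $\mc H_n(r)$ implies $\|\bar{\bb C}_n-\CH\|\leq3r$.

From now on $\bb P$ is the orthogonal projector on the span of the patterns, and $\mc X=\{\pm\bb\xi^\mu\}_{\mu\leq K}$. For generic patterns we have two facts:
\begin{itemize}
\item[(F2)] two distinct elements of $\mc X$ agree at fewer than $2N/3$ sites;
\item[(F3)] three distinct elements of $\mc X$ agree at fewer than $N/3$ sites.
\end{itemize}
They follow from the bound on the overlaps, because for signs $\mathbf 1\{x=y\}=(1+xy)/2$ and $\mathbf 1\{x=y=z\}=(1+xy+yz+zx)/4$.

\paragraph{Proof of Theorem~\ref{thm:below}.} Consider the Markov chain on $\{-1,+1\}^N$ that applies at each step the map $\Phi_\nu(\bb\sigma)=\operatorname{sign}(\JH\bb\sigma+u\bb\xi^\nu)$, with $\nu$ uniform. The vector $K\JH\bb\sigma$ has integer entries and $Ku\notin\mathbb Z$, so no field vanishes. For small $r$, the neurons therefore follow this chain exactly as long as $\|\bb J^{(k)}-\JH\|\leq r$.

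For a recurrent class $\mc R$ with stationary law $\pi$, put $\bb C_{\mc R}=\sum_{\bb\sigma}\pi(\bb\sigma)\bb\sigma\bb\sigma^\top$. We claim that
\begin{equation}\label{eq:claim}
\bb C_{\mc R}\neq\CH\qquad\text{for every recurrent class }\mc R .
\end{equation}
Granting this, choose $r$ so small that also $\|\bb C_{\mc R}-\CH\|>4r$ for all $\mc R$. A finite chain enters some class $\mc R$, and its time averages of $\bb\sigma\bb\sigma^\top$ converge almost surely to $\bb C_{\mc R}$. By summation by parts, the same is true as $\eps\to0$ of the averages over $L$ steps with the monotone weights of $\bar{\bb C}_n$. So the probability that such an average is within $3r$ of $\CH$ tends to zero, uniformly over the finitely many starting points. Conditioning on the history up to time $n$ proves the theorem.

To prove \eqref{eq:claim}, suppose that $\bb C_{\mc R}=\CH$. Then $\tr[(\bb 1-\bb P)\bb C_{\mc R}]=0$, so $\mc R$ lies in the span of the patterns, and hence $\mc R\subseteq\mc X$. By linear independence,
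\begin{equation}\label{eq:mass}
\pi(\bb\xi^\mu)+\pi(-\bb\xi^\mu)=1/K\qquad\text{for every }\mu .
\end{equation}
For $\bb\sigma\in\mc R$ let $S=\{i:|(\JH\bb\sigma)_i|>u\}$, a set that is the same for $\bb\sigma$ and $-\bb\sigma$. The image $\Phi_\nu(\bb\sigma)\in\mc X$ equals $\operatorname{sign}(\JH\bb\sigma)$ on $S$ and $\bb\xi^\nu$ outside $S$. There are two possibilities.
\begin{itemize}
\item If $|S|\leq N/3$, then (F2) gives $\Phi_\nu(\bb\sigma)=\bb\xi^\nu$ for all $\nu$. We call $\bb\sigma$ \emph{obedient}.
\item If $|S|>N/3$, then by (F3) there are at most two distinct images. As $K\geq5$, three patterns have the same image, so they agree outside $S$. Now (F3) gives $|S|>2N/3$, and by (F2) all the images coincide. We call $\bb\sigma$ \emph{deaf}.
\end{itemize}
If all states of $\mc R$ are obedient, then $\mc R$ contains every $\bb\xi^\mu$ and $\Phi_\nu(\bb\xi^\mu)=\bb\xi^\nu$ for all $\mu,\nu$. This means $u\geq u_c$, contrary to the hypothesis.

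So some $\bb\sigma\in\mc R$ is deaf. If also $-\bb\sigma\in\mc R$, then $\Phi_1(\bb\sigma)$ and $-\Phi_1(-\bb\sigma)$ agree on $S$, and they coincide by (F2). In either case the pair $\pm\bb\sigma$ sends its whole mass $1/K$ to a single pair $\pm\bb\xi^\rho$. That pair also receives a fraction $1/K$ of the mass of the obedient states. By \eqref{eq:mass} and stationarity, there are no obedient states. Hence $\mc R$ is a single cycle $\bb x_t$ of the map $\Phi_1$, of length at least $K\geq5$.

This contradicts the period-two theorem of Goles and Olivos \cite{Goles}. Explicitly, $E_t=\bb x_{t+1}\cdot\JH\bb x_t+u\bb\xi^1\cdot(\bb x_t+\bb x_{t+1})$ satisfies
\[
E_{t+1}-E_t=(\bb x_{t+2}-\bb x_t)\cdot(\JH\bb x_{t+1}+u\bb\xi^1),
\]
which is positive unless $\bb x_{t+2}=\bb x_t$. A cycle therefore has length at most two. \qed

\section{A lower bound valid for every stimulation protocol}\label{app:macro}

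We prove Theorem~\ref{thm:macro}. The trapping step adapts to time-dependent couplings the error-correction arguments of Newman \cite{Newman} and of Koml\'os and Paturi \cite{KP}. For vectors we write $|\bb x|=\|\bb x\|_2/\sqrt N$.

\paragraph{Properties of the patterns.} Let $\bb\Xi$ be the $N\times K$ matrix of the patterns and $\bb\Xi_S$ its restriction to the rows in $S$. By \cite[Theorems 4.4.5 and 4.6.1]{Vershynin}, for an absolute constant $C$ each of the bounds
\[
\|\bb\Xi_S\|\leq C\big(\sqrt{|S|}+\sqrt K+t\big),\qquad
\Big\|\frac{\bb\Xi^\top\bb\Xi}N-\bb 1\Big\|\leq C\max(\eta,\eta^2)\quad\text{with }\eta=\frac{\sqrt K+t}{\sqrt N},
\]
holds with probability at least $1-2e^{-t^2}$. We use the second with $t^2=\alpha_0N$. We use the first with $t^2=2sN\log(e/s)$, together with a union bound over the at most $e^{sN\log(e/s)}$ sets of size at most $sN$. For $\bb x$ supported on $S$ and $\alpha_0$ small, the formula $\bb P=\bb\Xi(\bb\Xi^\top\bb\Xi)^{-1}\bb\Xi^\top$ gives $|\bb P\bb x|\leq\sqrt{2/N}\,\|\bb\Xi_S\|\,|\bb x|$.

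Choose $s=s(\delta)\leq1/10$ small, set $\omega=\delta\sqrt s/4$ and $r=\omega^2/384$, and then choose $\alpha_0$ small. Since $\JH=\lambda\bb\Xi\bb\Xi^\top/N-\bb 1$ and $\lambda\geq1/\alpha_0$, we can ensure that w.h.p.
\begin{gather}
\|\JH-\lambda\bb P\|\leq r\lambda,\qquad 2e^{-\beta\delta b\lambda}\leq\omega/4,\label{eq:P1}\\
|\bb P\bb x|\leq\tfrac{\delta}{16}|\bb x|\quad\text{for every }\bb x\text{ with at most }sN\text{ non-zero entries}.\label{eq:P2}
\end{gather}
The rest of the argument is deterministic. Suppose that the conclusion fails for some $n$. Then $\|\bb J^{(k)}-b\lambda\bb P\|\leq2rb\lambda$ for $n\leq k\leq n+2L$, and \eqref{eq:window} gives
\begin{equation}\label{eq:two}
\|\bar{\bb C}_n^\circ-\lambda\bb P\|\leq6r\lambda,\qquad\|\bar{\bb C}_{n+L}^\circ-\lambda\bb P\|\leq6r\lambda .
\end{equation}

\paragraph{The neurons approach the span.} The diagonals of $\bb P$ and $\bar{\bb C}_n$ are non-negative and $\bb P$ has rank $K$, so $\tr(\bb P\bar{\bb C}_n)\geq\tr(\bb P\bar{\bb C}_n^\circ)\geq N(1-6r)$. Hence at some time $k_0\in[n,n+L-1]$ the state $\bb\sigma=\bb\sigma^{(k_0)}$ has $|\bb P\bb\sigma|^2\geq1-6r$. Let $\bb z\in\{-1,+1\}^N$ be its vector of signs. Then $|\bb\sigma-\bb P\bb\sigma|^2\leq6r$ and $|\bb z-\bb\sigma|^2\leq1-|\bb\sigma|^2\leq6r$. Since $2\sqrt{6r}=\omega/4$,
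\[
|\bb P\bb\sigma^{(k_0)}-\bb z|\leq\omega/4,\qquad|\bb P\bb z-\bb z|\leq\omega/4 .
\]

\paragraph{They are trapped.} We show by induction that $|\bb P\bb\sigma^{(k)}-\bb z|\leq\omega$ for $k_0\leq k\leq n+2L$. If this holds at time $k$, then
\[
\big|(b\lambda)^{-1}\bb J^{(k)}\bb\sigma^{(k)}-\bb z\big|\leq\omega+2r\leq2\omega .
\]
Let $S$ be the set of entries of this vector that exceed $\delta/2$ in modulus. It has at most $16\omega^2N/\delta^2=sN$ elements. For $i\notin S$, whatever the stimulus,
\[
z_i\big[(\bb J^{(k)}\bb\sigma^{(k)})_i+uh_i^{(k)}\big]\geq(1-\delta/2)b\lambda-(1-\delta)b\lambda=\delta b\lambda/2 ,
\]
so $|\sigma_i^{(k+1)}-z_i|\leq\omega/4$ by \eqref{eq:P1}. The restriction of $\bb\sigma^{(k+1)}-\bb z$ to $S$ has norm at most $2\sqrt s$. By \eqref{eq:P2},
\[
|\bb P\bb\sigma^{(k+1)}-\bb z|\leq|\bb P\bb z-\bb z|+\frac\omega4+\frac\delta{16}\,2\sqrt s\leq\omega ,
\]
which closes the induction.\footnote{With a time step $\Delta t<\tau$, and $\eps=\Delta t/\tau'$, the new state is a convex combination of the old one and the right-hand side of \eqref{eq:sigma}. The condition $|\bb P\bb\sigma-\bb z|\leq\omega$ is convex, so the proof carries over.}

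\paragraph{The kernel is overwritten.} For $n+L\leq k<n+2L$ we have $\bb P\bb z\cdot\bb\sigma^{(k)}=\bb z\cdot\bb P\bb\sigma^{(k)}\geq(1-\omega)N$, while $\|\bb P\bb z\|_2^2\leq N$. Therefore $\|\bar{\bb C}_{n+L}\|\geq(1-\omega)^2N\geq0.8N$. On the other hand, \eqref{eq:two} and $K\geq2$ give $\|\bar{\bb C}_{n+L}\|\leq(1+6r)\lambda+1\leq0.51N+1$. This is a contradiction for $N\geq4$. \qed

\section{Large deviations for the time of the first error}\label{app:life}

We prove Theorem~\ref{thm:life}. Part (iii) holds because recurrent fields never exceed $N-1$ in modulus. For the other parts, note that the network is clamped up to time $T$. With the notation \eqref{eq:Y},
\[
T=\min\big\{n\geq1:\ Y^{(n)}_{(i,\mu_n,\mu_{n+1})}>u\ \text{ for some }i\big\}.
\]
This is a first-passage problem for autoregressive sequences. Sums of cumulant generating functions like the one below are a standard tool for such problems; see e.g.\ \cite{Novikov}. Put $m=\lceil\eps^{-2}\rceil$. By Hoeffding's inequality and a union bound,
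\begin{equation}\label{eq:lln}
\max_a\max_{n\leq m}|Y_a^{(n)}-W_n\bar X_a|\to0\qquad\text{in probability.}
\end{equation}

\paragraph{Part (i).} Let $t_c$ solve $(1-e^{-t_c})u_c=u$, and note that $W_{\lceil t/\eps\rceil}\to1-e^{-t}$. Take $t<t_c<t'<t''$. By \eqref{eq:lln}, with probability tending to one no $Y_a$ exceeds $u$ before time $t/\eps$, while a triple $(i,\mu,\nu)$ attaining $u_c$ exceeds $u$ throughout $[t'/\eps,t''/\eps]$. With probability tending to one, the labels $\mu,\nu$ occur consecutively in that interval. Hence $\eps T\to t_c$.

\paragraph{Part (ii).} Triples with $\max_\rho X_a(\rho)\leq u$ never exceed $u$ and can be discarded. Some triple remains, because $X_a(\mu)=N-1$ whenever $\xi_i^\nu\neq\xi_i^\mu$. For real $\theta\neq0$ put $s_k=\theta(1-\eps)^k$, so that $s_k-s_{k+1}=\eps s_k$. By independence,
\[
\eps\log\mathbb E\,e^{\theta Y_a^{(n)}/\eps}=\sum_{k=0}^{n-2}\frac{\Lambda_a(s_k)}{s_k}(s_k-s_{k+1})\ \longrightarrow\ G_a(\theta):=\int_0^\theta\Lambda_a(s)\frac{ds}s .
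\]
These are Riemann sums of a bounded continuous function, and they converge uniformly in $n\geq m$. The function $G_a$ is convex and differentiable, with $G_a'(0)=\bar X_a$ and $G_a'(\theta)\to\max_\rho X_a(\rho)$ as $\theta\to\infty$. Its Legendre transform $I_a$ is therefore positive, finite, increasing and continuous on the interval $(\bar X_a,\max_\rho X_a(\rho))$, where the supremum is attained at some $\theta>0$. This interval contains $u$, so $I(u)=\min_aI_a(u)\in(0,\infty)$.

Chernoff's bound gives $\Prob(Y_a^{(n)}>u)\leq e^{-(I(u)-o(1))/\eps}$ uniformly in $n\geq m$, and \eqref{eq:lln} gives $\Prob(T\leq m)\to0$. By a union bound, $\Prob(T\leq e^{(I(u)-\eta)/\eps})\to0$ for every $\eta>0$.

Conversely, let $a=(i,\mu,\nu)$ attain the minimum, and choose $u'>u$ in the above interval with $I_a(u')<I(u)+\eta/2$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies, since $G_a$ is finite and differentiable on $\mathbb R$. For small $\eps$ it gives $\Prob(Y_a^{(m+1)}>u')\geq e^{-(I(u)+\eta/2)/\eps}$.

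Cut the labels into disjoint blocks of the form $\mu_{n-m},\dots,\mu_{n+1}$. Call a block successful if its first $m$ labels contribute more than $u'$ to $Y_a^{(n)}$ and its last two labels are $\mu,\nu$. Earlier labels contribute at most $N(1-\eps)^m<u'-u$ in modulus, so success implies $T\leq n$. The blocks are independent, and each succeeds with probability at least $K^{-2}e^{-(I(u)+\eta/2)/\eps}$. Hence $\Prob(T>e^{(I(u)+\eta)/\eps})\to0$. \qed

\section{Irreversibility of obsessions}\label{app:fate}

We prove Theorem~\ref{thm:fate}. For a given $\mu$ put $F_i^{(k)}=\xi_i^\mu(\bb J^{(k)}\bb\xi^\mu)_i$, so that $|F_i^{(k)}|\leq N-1$. Whenever $\bb\sigma^{(k)}=\bb\xi^\mu$,
\begin{equation}\label{eq:F}
F_i^{(k+1)}=(1-\eps)F_i^{(k)}+\eps(N-1)\geq F_i^{(k)} .
\end{equation}
If in addition $F_i^{(k)}>u$ for all $i$, no stimulus can change the state, and by \eqref{eq:F} this remains true forever. We then say that the network is \emph{frozen}.

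\paragraph{Part (i).} Call a time $n$ \emph{receptive} if $\bb\sigma^{(n)}=\bb\xi^\mu$ for some $\mu$ and $R(\bb J^{(n)})\leq u$. At such a time $F_i^{(n)}\geq-u$ for all $i$. By \eqref{eq:F}, the state then stays at $\bb\xi^\mu$ as long as $\bb\xi^\mu$ is presented. Choose $\ell$ with $(N-1)[1-2(1-\eps)^\ell]>u$. After $\ell$ such presentations the network is frozen, and a frozen network is never receptive. Thus, from each receptive time, with conditional probability at least $K^{-\ell}$ there is no receptive time $\ell$ or more steps later. Applying this at successive receptive times at least $\ell$ steps apart shows that almost surely there are finitely many of them.

It remains to show that, for small $r$ and $n\geq1$, the event $\mc H_n(r)$ forces a receptive time in $[n,n+L]$. Let $D>0$ be the least squared distance from the span of the patterns to a sign vector outside $\mc X$. Choose $r$ such that $3rN<D/5$ and such that $R(\bb J)<u$ whenever $\|\bb J-\JH\|\leq r$. This choice does not involve $\eps$.

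On $\mc H_n(r)$, \eqref{eq:window} gives $\tr[(\bb 1-\bb P)\bar{\bb C}_n]\leq3rN$. So the times with $\bb\sigma^{(k)}\notin\mc X$ carry weight less than $1/5$ in $\bar{\bb C}_n$. It follows that two consecutive states $\bb\sigma^{(k)},\bb\sigma^{(k+1)}$ of the window lie in $\mc X$. Indeed, otherwise each time in $\mc X$ would have a neighbour outside $\mc X$ with at least half its weight. Each such neighbour would be counted at most twice, and the weight outside $\mc X$ would be at least $1/5$.

At every site where the patterns do not all agree, $|(\bb J^{(k)}\bb\sigma^{(k)})_i|\leq R(\bb J^{(k)})<u$, so $\bb\sigma^{(k+1)}$ equals the stimulus there. By (F3) there are more than $2N/3$ such sites, and (F2) gives $\bb\sigma^{(k+1)}=\bb\xi^{\mu_{k+1}}$. Hence the time $k+1$ is receptive.

\paragraph{Part (ii).} For fixed $K$ the normalized overlaps between distinct patterns tend to zero in probability. Therefore, w.h.p.\ and uniformly in $i$, $\mu$ and $n$,
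\[
N^{-1}\xi_i^\mu(\tilde{\bb J}^{(n)}\bb\xi^\mu)_i=w_\mu^{(n)}+o(1).
\]
The weights do not depend on $N$ and take countably many values. Let $\gamma$ be none of these values. The time $T_0=\min\{n:w_{\mu_n}^{(n)}>\gamma\}$ is almost surely finite, because arbitrarily long runs of one label occur. W.h.p.\ the error term is smaller than $\gamma$ and than all of the finitely many numbers $|w_{\mu_n}^{(n)}-\gamma|$ with $n\leq T_0$. In that case the network follows the stimuli up to time $T_0$ and is frozen at $T_0$. Its first error occurs at the next change of label, so $\mu_T=\mu_{T_0}$. The limit of $\bb J^{(n)}$ follows from \eqref{eq:J}. \qed

\end{document}
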